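\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ZNI}{\mathrm{Z}_{\mathrm{NI}}}
\newcommand{\ZR}{\mathrm{Z}_{\mathrm{RNI}}}
\newcommand{\ZP}{\mathrm{Z}_{\mathrm{RNI}}^{\mathrm{Path}}}
\newcommand{\NI}{\operatorname{NI}}
\newcommand{\X}{\mathcal{X}}

\title{On the approximability of deterministic and randomized\\ network interdiction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interdictor removes $\Gamma$ of the $m$ arcs of a network in order to
minimize the maximum flow. Bertsimas, Nasrabadi and Orlin approximated the
optimal value $\ZNI$, and the values $\ZR$ and $\ZP$ of the arc-based and
path-based randomized versions, within factors linear in $\Gamma$. We obtain
sublinear factors for $\ZNI$ and $\ZR$. For every $R>1$, a random augmentation
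algorithm approximates $\ZNI$ within $R$, and $\ZR$ within $(1+\epsilon)R$, in
time $(1-1/R)^{-\Gamma}$ times a polynomial. This gives a factor
$O(1+\Gamma/\log m)$ in polynomial time, and an approximation scheme that is
fixed-parameter tractable in $\Gamma$. The exponent of $\Gamma$ is optimal
under the Dense versus Random conjecture: none of the three values can then be
approximated within $\Gamma^{1-\epsilon}$. Constant factors are already
excluded by the Exponential Time Hypothesis, which answers a question of Disser
and Matuschke on $\ZP$ under that hypothesis. Finally, we determine the exact
joint range of the ratios $\ZR/\ZP$ and $\ZNI/\ZP$.
\end{abstract}

\noindent\textit{Keywords:} network flows, interdiction, robust flows,
approximation, hardness of approximation

\section{Introduction}
How much flow can a network still carry after a limited attack? The question
arises when one plans to disrupt a supply network, and also when one assesses
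the vulnerability of infrastructure. In the basic model an \emph{interdictor}
deletes $\Gamma$ arcs, and a \emph{flow player} then sends a maximum flow.
Wood~\cite{Wood} proved that finding the best arcs to delete is strongly
NP-hard. Burch et al.~\cite{Burch} gave an algorithm that is either
near-optimal or exceeds the budget. Chestnut and Zenklusen~\cite{CZ} gave a
$(|V|-1)$-approximation for undirected networks with unit deletion costs, and a
reduction from Densest $k$-Subgraph.

Bertsimas, Nasrabadi and Orlin~\cite{BNO} let the interdictor randomize. The
resulting values $\ZR$ and $\ZP$ are those of the adaptive flow problem
of~\cite{BNS} and the robust flow problem of~\cite{ACN}. Their main theorem
bounds the ratios between these values and the deterministic value $\ZNI$. It
rests on one linear program, for which they state the approximation factors
$\Gamma+1$ for $\ZNI$, $\Gamma$ for $\ZR$, and
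$1+\lfloor\Gamma/2\rfloor\lceil\Gamma/2\rceil/(\Gamma+1)$ for $\ZP$.
Multiroute flows~\cite{Kish,AO} also give a linear factor~\cite{Baffier}. To
our knowledge, no better guarantees in terms of $\Gamma$ have been found since.
Disser and Matuschke~\cite{DM} asked whether $\ZP$ has a constant-factor
approximation. Matuschke~\cite{Mat} recently proved that computing it exactly
is NP-hard for every fixed $\Gamma\ge2$.

\paragraph{Our contribution}
We determine, up to a factor $\Gamma^{o(1)}$ and under a known conjecture, how
well the three values can be approximated in polynomial time.
\begin{enumerate}
\item \emph{\textbf{Approximability:}} For $\ZNI$ and $\ZR$ we lower the
factor to $O(1+\Gamma/\log m)$ in randomized polynomial time. For any constant
$c$, we reach $\lceil(\Gamma+1)/c\rceil$ deterministically, with an extra
factor $1+\epsilon$ for $\ZR$. We reach $1+\epsilon$ in time
$O(1/\epsilon)^{\Gamma}$ times a polynomial (Theorem~\ref{thm:alg}). The
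algorithm protects random augmenting paths from being left in the final cut.
Its analysis follows the sampling argument that Skowron and
Faliszewski~\cite{SF} used for partial covering with bounded frequencies.

\item \emph{\textbf{Complexity:}} A single reduction gives lower bounds for all
three values (Theorem~\ref{thm:hard}). It excludes the factor
$\Gamma^{1-\epsilon}$ under the Dense versus Random conjecture, and an almost
polynomial factor under the Exponential Time Hypothesis. Combined with a recent
preprint on sparsest cuts~\cite{OAI}, it shows that every constant factor is
NP-hard. The reduction descends from those in~\cite{Wood,CZ}; for $\ZNI$ in
undirected networks, an almost polynomial bound already follows
from~\cite{CZ,Man}. The use of very large flows to force the interdictor's
choices also appears in~\cite{DM}.

\item \emph{\textbf{Power of randomization:}} The pairs $(\ZR/\ZP,\ZNI/\ZP)$
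fill the triangle $1\le p\le q\le\Gamma+1$ (Theorem~\ref{thm:range}). In
particular, the bound $\ZR/\ZP\le\Gamma$ of~\cite{BNO} holds in acyclic
networks, but must be replaced by $\Gamma+1$ when flows may contain cycles.
\end{enumerate}
Two gaps remain. We do not improve the upper bound of~\cite{BNO} for $\ZP$; we
only show that it is nearly optimal when $\Gamma$ is part of the input. Also,
our $\Gamma^{1-\epsilon}$ lower bound uses an average-case conjecture, and we
do not prove it from $\mathrm{P}\ne\mathrm{NP}$.

\section{Network interdiction as a game}
Let $G=(V,E)$ be a directed graph with $m$ arcs, possibly parallel, and
positive integer capacities $u$. No arc enters the source $s$ or leaves the
sink $t$. Let $\X$ be the polytope of $s$-$t$-flows, that is, of vectors
$0\le x\le u$ that satisfy flow conservation outside $\{s,t\}$. A \emph{cut} is
a node set $X$ with $s\in X$ and $t\notin X$, and $\delta^+(X)$ is the set of
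arcs leaving it. We write $w(D)=\sum_{e\in D}w_e$.

A \emph{scenario} is a set $S$ of at most $\Gamma\ge1$ arcs. For a vector
$w\ge0$, let $f(S,w)$ be the maximum flow value in $G-S$ under the capacities
$w$, and let $\NI(w)=\min_S f(S,w)$. The \emph{network interdiction} value is
$\ZNI=\NI(u)$.

A \emph{cut pair} $(X,S)$ consists of a cut $X$ and a scenario
$S\subseteq\delta^+(X)$. Its \emph{value} under $w$ is
$w(\delta^+(X)\setminus S)$, which is an upper bound on $f(S,w)$. By the
max-flow min-cut theorem, $\NI(w)$ is the least value of a cut pair.

For $K\subseteq E$, let $\lambda(K)$ be the maximum number of arc-disjoint
$s$-$t$-paths in $(V,K)$. If $\lambda(E)\le\Gamma$, then a cut with the fewest
arcs gives a cut pair of value zero. This case is easy to recognize, and we
exclude it in Sections~\ref{sec:power} and~\ref{sec:approx}.

\section{Randomized network interdiction}
The interdictor now announces a probability distribution $\alpha$ on scenarios.
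The flow player commits to a flow before a scenario is drawn. We recall the two
models of~\cite{BNO}, with the minimax identities proved there.

\subsection{Arc-based formulation}
The flow player chooses $x\in\X$ and may afterwards reroute within the
capacities $x$. With $f(\alpha,x)=\sum_S\alpha(S)f(S,x)$, the value of the game
is
\[
\ZR=\min_\alpha\max_{x\in\X}f(\alpha,x)=\max_{x\in\X}\NI(x).
\]

\subsection{Path-based formulation}
The flow player assigns amounts $x_P\ge0$ to the $s$-$t$-paths, subject to the
capacities, and cannot reroute. With $g(S,x)=\sum_{P\cap S=\emptyset}x_P$, the
value of the game is
\[
\ZP=\min_\alpha\max_x\sum_S\alpha(S)g(S,x)=\max_x\min_S g(S,x).
\]
The paths that survive a scenario form a feasible rerouting, and $\NI$ is
monotone. Hence
\begin{equation}\label{eq:chain}
\ZP\le\ZR\le\ZNI .
\end{equation}
An algorithm \emph{approximates} a value $Z$ \emph{within} $R$ if it returns a
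number in $[Z,RZ]$.

\section{Complexity results}
We use one conjecture and two results from the literature.
\begin{enumerate}
\item[(A)] \emph{The Dense versus Random conjecture}~\cite{CDK}, as stated
in~\cite[Section~1.3]{CDM}. We need the following special case. Fix
$0<\gamma<1/2$ and let $k=\lceil n^\gamma\rceil$. No polynomial-time algorithm
distinguishes, with high probability, the random graph $G(n,n^{\gamma-1})$ from
an adversarial $n$-vertex graph whose densest $k$-vertex subgraph has average
degree about $k^{\gamma/2}$.

\item[(B)] \emph{Manurangsi's theorem}~\cite{Man}. There is a constant $c>0$
for which the Exponential Time Hypothesis (ETH) implies the following. Let
$\eta=n^{-1/(\log\log n)^c}$. Given an $n$-vertex graph and $k\le n$, no
polynomial-time algorithm distinguishes whether the graph has a $k$-clique or
every $k$ vertices span at most $\eta\binom k2$ edges.

\item[(C)] \emph{Hardness of uniform sparsest cut}~\cite[Theorem~1.1]{OAI}. For
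a graph on a vertex set $W$ with nonnegative rational edge weights, let $\Phi$
be the minimum, over $\emptyset\ne U\subsetneq W$, of the weight of the edges
leaving $U$ divided by $|U||W\setminus U|$. For each fixed $C>1$, given the
graph and a rational $a>0$, it is NP-hard to distinguish $\Phi\le a$ from
$\Phi>Ca$.
\end{enumerate}
Statement (C) comes from a preprint that we have not verified. Only part~(iii)
of the next theorem depends on it.

\begin{theorem}\label{thm:hard}
Let $Z$ be any one of $\ZNI$, $\ZR$ and $\ZP$.
\begin{enumerate}
\item[(i)] Under (A), for every fixed $\epsilon\in(0,1)$, no polynomial-time
algorithm approximates $Z$ within $\Gamma^{1-\epsilon}$.
\item[(ii)] Under ETH, there is a constant $c'$ such that no polynomial-time
algorithm approximates $Z$ within $\Gamma^{1/(\log\log\Gamma)^{c'}}$ for all
large $\Gamma$.
\item[(iii)] By (C), it is NP-hard to approximate $Z$ within any constant.
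\end{enumerate}
\end{theorem}

All three parts use one auxiliary problem. Let $H$ be a loopless multigraph on
a set $W$ of $n$ vertices, with an integer $b_v$ at each vertex. Let
$\delta(U)$ be the set of edges with exactly one end in $U$, and let $e(U)$ be
the number of edges inside $U$. Define
\[
\sigma(U)=b(U)-|\delta(U)|,\qquad \kappa=\min\{|U|:\sigma(U)\ge1\},
\]
with $\kappa=\infty$ if no such set exists. If $b_v=\deg(v)-d$ for all $v$,
then $\sigma(U)=2e(U)-d|U|$. In that case $\kappa$ is the size of a smallest
subgraph of average degree greater than $d$.

\begin{lemma}\label{lem:red}
Let $\Delta\ge1$ be an integer that bounds all degrees and all $|b_v|$. In time
polynomial in $n$ and $\Delta$ one can construct a network and a budget
$3\Delta n-1\le\Gamma\le5\Delta n$ such that, with $N=6\Gamma$,
\[
\tfrac N2\min\{\kappa,n^2\}\le\ZP\le\ZR\le\ZNI\le N\kappa .
\]
\end{lemma}

\begin{proof}
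Set $\Gamma=\sum_v(4\Delta+b_v)-1$. The nodes are $W\cup\{s,t\}$. For each
$v\in W$ there are $4\Delta+b_v$ \emph{large} arcs $(s,v)$, $4\Delta$ large
arcs $(v,t)$, and $N$ arcs $(v,t)$ of unit capacity. Each edge $vw$ of $H$
gives two large arcs $(v,w)$ and $(w,v)$.

We define a path flow $x$. It sends $n^2N$ units along every $s$-$t$-path that
consists of two or three large arcs. It also sends $1/(4\Delta+b_v)$ units
along every path that consists of an arc $(s,v)$ and a unit arc $(v,t)$. This
saturates the unit arcs. The capacity of each large arc is set to the total
value of $x$, so $x$ is feasible.

For $U\subseteq W$, the number of large arcs leaving $U\cup\{s\}$ is
\begin{equation}\label{eq:count}
\sum_{v\notin U}(4\Delta+b_v)+4\Delta|U|+|\delta(U)|=\Gamma+1-\sigma(U).
\end{equation}
If $\sigma(U)\ge1$, the interdictor can remove them all, leaving $N|U|$ unit
arcs in the cut. Thus $\ZNI\le N\kappa$.

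By~\eqref{eq:chain}, it remains to bound $g(S,x)$ from below for every scenario
$S$. If some path of two or three large arcs avoids $S$, then
$g(S,x)\ge n^2N$. Suppose that none does. Let $U$ be the set of vertices $v$
for which some arc $(s,v)$ avoids $S$. Then $S$ contains the following disjoint
groups of arcs:
\begin{itemize}
\item all arcs $(s,w)$ with $w\notin U$;
\item all large arcs $(v,t)$ with $v\in U$;
\item for each $w\in W\setminus U$, either all arcs from $U$ to $w$ or all
$4\Delta$ large arcs $(w,t)$;
\item some number $j\ge0$ of arcs $(s,v)$ with $v\in U$.
\end{itemize}
Since $\deg(w)\le\Delta$, the third group has at least $|\delta(U)|$ arcs.
By~\eqref{eq:count}, $\Gamma\ge|S|\ge\Gamma+1-\sigma(U)+j$, so
$\sigma(U)\ge j+1$. It follows that $|U|\ge\kappa\ge1$ and $j\le\Delta|U|$.

Consider the $N|U|$ units that $x$ sends through the unit arcs at $U$. Each of
the $j$ arcs in the last group destroys at most $N/(3\Delta)$ of them, and each
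removed unit arc destroys at most one. Therefore
\[
g(S,x)\ge N|U|-\frac{N|U|}{3}-\frac N6\ge\frac{N|U|}2\ge\frac{N\kappa}2.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
\textbf{Part (i):} Let $\gamma=\epsilon/6$, and let $H$ be an instance of~(A)
with $n$ large. With high probability, the random graph has no degree above
$\Delta=\lceil2n^\gamma\rceil$. If $H$ has such a degree, we answer ``dense''.
Otherwise we apply Lemma~\ref{lem:red} with $b_v=\deg(v)-4$.

In the dense case, $\kappa\le k$. In the random case, put $p=n^{\gamma-1}$. For
$j\le n^{1-3\gamma}$, the probability that some $j$ vertices span at least $2j$
edges is at most
\[
\binom nj\binom{\binom j2}{2j}p^{2j}
\le\Big(\frac{\mathrm e n}{j}\Big)^{j}\Big(\frac{\mathrm e jp}{4}\Big)^{2j}
=\Big(\frac{\mathrm e^3jn^{2\gamma-1}}{16}\Big)^{j}\le(2n^{-\gamma})^j .
\]
These bounds sum to $o(1)$, so $\kappa>n^{1-3\gamma}$ with high probability.
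The values of $Z/N$ in the two cases thus differ by a factor
$\Omega(n^{1-4\gamma})$. Since $\Gamma=O(n^{1+\gamma})$, we have
$\Gamma^{1-\epsilon}=O(n^{1-5\gamma})$. An approximation within
$\Gamma^{1-\epsilon}$ would therefore distinguish the cases.

\textbf{Part (ii):} Take an instance of~(B), where we may assume $k\ge3$. Apply
Lemma~\ref{lem:red} with $b_v=\deg(v)-(k-2)$ and $\Delta=n$. If there is a
$k$-clique, then $\kappa\le k$. In the other case, let $\sigma(U)\ge1$. Then
$|U|-1>k-2$, so $|U|\ge k$. Averaging over the $k$-subsets of $U$ gives
$2e(U)\le\eta|U|^2$, and hence $|U|>(k-2)/\eta\ge k/(3\eta)$. Since
$k/(3\eta)\le n^2$, the values of $Z/N$ differ by a factor of at least
$1/(6\eta)$. As $n\le\Gamma\le5n^2$, the claim holds with $c'=c+1$.

\textbf{Part (iii):} Fix an integer $r$ and take an instance of~(C) on $n$
vertices with $C=2r+3$. Scale the weights so that $a=1$, round them down, and
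truncate them at $Cn^2$. Rounding lowers the ratio of each cut by less than
one, and a cut that contains a truncated edge still has ratio above $C$. We
obtain a multigraph $H_0$ of polynomial size with $\Phi\le1$ or $\Phi>2r+2$.

Let $H$ be the $r$-th Cartesian power of $H_0$. Its $\nu=n^r$ vertices are
$r$-tuples, and each \emph{line}, obtained by fixing all coordinates but one,
carries a copy of $H_0$. Apply Lemma~\ref{lem:red} to $H$ with $b_v=rn+1$ for
all $v$.

If $\Phi\le1$, there is a nonempty $U_0$ with $|U_0|\le n/2$ and
$|\delta(U_0)|\le n|U_0|$. Then $|\delta(U_0^r)|\le rn|U_0^r|$, so
$\sigma(U_0^r)\ge1$ and $\kappa\le\nu/2^r$.

Suppose that $\Phi>2r+2$, and let $|U|=\mu\nu$ with $\mu\le1/2$. The
Efron--Stein inequality bounds the variance of a function on a product space by
the sum of its expected variances along the coordinates. For the indicator of
$U$ it gives
\[
\mu(1-\mu)\le\frac1{n^{r-1}}\sum_{\text{lines }L}
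\frac{|L\cap U|\,|L\setminus U|}{n^2}\le\frac{|\delta(U)|}{(2r+2)n\nu}.
\]
Hence $|\delta(U)|\ge(r+1)n|U|\ge b(U)$, and so $\kappa>\nu/2$. The values of
$Z/N$ differ by a factor of at least $2^{r-2}$, and $r$ was arbitrary.
\end{proof}

\section{On the power of randomization}\label{sec:power}
We now describe all the ways in which the three values can differ.

\begin{theorem}\label{thm:range}
Fix $\Gamma\ge1$. The closure of the set of pairs
$\big(\ZR/\ZP,\ \ZNI/\ZP\big)$, taken over all networks, is the triangle
\[
\{(p,q):1\le p\le q\le\Gamma+1\}.
\]
In an acyclic network, $\ZR\le\Gamma\,\ZP$.
\end{theorem}

The inequalities are those of~\cite[Theorem~6]{BNO}. The new part is that the
whole triangle occurs, including the points with $p>\Gamma$. We reprove the
inequalities from the following lemma, which is also the basic step of our
algorithms. For $K=\emptyset$ it is the duality theorem for multiroute
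flows~\cite{Kish,AO}.

\begin{lemma}\label{lem:step}
Let $K\subseteq E$, and let $h$ be an integer with $\lambda(K)<h\le\Gamma+1$.
In polynomial time one can compute a number $\theta>0$ together with
\begin{enumerate}
\item[(i)] a cut pair $(X,S)$ with $\lambda(K)\le|S|<h$ and
$u(\delta^+(X)\setminus S)=(h-|S|)\theta$;
\item[(ii)] a probability distribution on at most $m$ sets $K'\supseteq K$,
each with $\lambda(K')\ge h$, such that $\Pr[e\in K']\le u_e/\theta$ for all
$e\notin K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a cut pair $(X,S)$ \emph{admissible} if $K\cap\delta^+(X)\subseteq S$ and
$|S|<h$. Its \emph{ratio} is $u(\delta^+(X)\setminus S)/(h-|S|)$. By Menger's
theorem, admissible pairs exist and all of them have $|S|\ge\lambda(K)$. Their
ratios are positive, because every cut has at least $\Gamma+1$ arcs. Let
$\theta$ be the least ratio. A pair that attains it satisfies~(i).

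For $\tau>0$, define capacities $c^\tau_e=1$ for $e\in K$ and
$c^\tau_e=\min\{1,u_e/\tau\}$ for $e\notin K$. For every cut $X$,
\[
c^\tau(\delta^+(X))=\min\Big\{|S|+\frac{u(\delta^+(X)\setminus S)}{\tau}\ :\
K\cap\delta^+(X)\subseteq S\subseteq\delta^+(X)\Big\}.
\]
Thus $c^\tau$ admits a flow of value $h$ if and only if $\tau\le\theta$. When
$\tau>\theta$, a minimum cut yields an admissible pair of ratio below $\tau$.
Ratios are at most $u(E)$, and distinct ratios differ by at least $1/h^2$.
Binary search therefore finds $\theta$ and a pair that attains it.

Let $y$ be a flow of value $h$ under $c^\theta$. It lies in the polytope of
flows of value $h$ with entries in $[0,1]$. This polytope has integral vertices
and dimension less than $m$. By the algorithmic form of Carath\'eodory's
theorem~\cite{GLS}, we can write $y$ in polynomial time as a convex combination
of at most $m$ vertices. Draw a vertex with these weights and add its support
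to $K$ to obtain $K'$. The support contains $h$ arc-disjoint paths, and
$\Pr[e\in K']=y_e\le u_e/\theta$ for $e\notin K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Apply Lemma~\ref{lem:step} with $K=\emptyset$ and $h=\Gamma+1$. For each set
$K'$, send $\theta\Pr[K']$ units along each of $\Gamma+1$ arc-disjoint paths in
$K'$. This path flow is feasible, and every scenario spares one path of each
$K'$. Hence
\begin{equation}\label{eq:theta}
\theta\le\ZP\qquad\text{and}\qquad
\ZNI\le(\Gamma+1-|S|)\theta .
\end{equation}
Together with~\eqref{eq:chain}, this places every pair in the triangle.

For the converse, take integers $I\ge\Gamma+1$, $J\ge0$ and
$0\le B\le\Gamma I$. Build a network on the nodes $s,v,w,t$. It has $I$ unit
arcs $(s,v)$, $I$ unit arcs $(w,t)$, and $J$ unit arcs $(s,t)$. It also has
$\Gamma+1$ \emph{middle} arcs $(v,w)$ of capacity $I$ and, if $B>0$, one arc
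$(w,v)$ of capacity $B$. We claim that
\begin{equation}\label{eq:ex}
\ZP\le J+\frac{I}{\Gamma+1},\qquad
\ZR\le J+\frac{I+B}{\Gamma+1},\qquad \ZNI\le J+I,
\end{equation}
and that each bound is attained up to an additive $\Gamma$.

The middle arcs carry at most $I$ units of a path flow, and at most $I+B$ units
of a flow in $\X$. Removing all but a uniformly random middle arc proves the
first two bounds. The third is the maximum flow value. For the lower bounds,
note that every scenario spares a middle arc, and that each removed unit arc
costs at most one unit. This settles $\ZNI$. For $\ZP$, saturate the unit arcs
and spread $I$ units evenly over the middle arcs. For $\ZR$, saturate the arc
$(w,v)$ as well and spread $I+B$ units evenly.

Now multiply $I$, $J$ and $B$ by a large integer. The two ratios tend to the
ratios of the right-hand sides in~\eqref{eq:ex}. Varying $J/I$ gives a dense
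set of $q\in[1,\Gamma+1]$, and varying $B/I$ then gives a dense set of
$p\in[1,q]$.

Finally, let $G$ be acyclic, and let $x\in\X$ be rational with $\NI(x)=\ZR$.
Let $F$ be its value and $M$ its largest entry. A topological order gives a cut
that contains an arc of flow $M$ and that no flow enters. Hence $\ZR\le F-M$.
Decomposing $x$ into paths gives $\ZP\ge F-\Gamma M$. If $F\ge(\Gamma+1)M$,
then $F-M\le\Gamma(F-\Gamma M)$ and we are done. Otherwise, apply the argument
for~\eqref{eq:theta} to the support of $x$ with the capacities $x$; scaling
makes them integral. We obtain $\theta\le\ZP$ and a cut pair $(X,S)$ of value
$(\Gamma+1-|S|)\theta$. If $S\ne\emptyset$, then $\NI(x)\le\Gamma\theta$. If
$S=\emptyset$, then $F\le(\Gamma+1)\theta$, and so
$\NI(x)\le F-M<\Gamma F/(\Gamma+1)\le\Gamma\theta$.
\end{proof}

For $J=0$ and $B=\Gamma I$, the ratio $\ZR/\ZP$ tends to $\Gamma+1$. A
circulation adds nothing to the value of a flow, but it reserves capacity for
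rerouting. The definition of $\X$ in~\cite{BNO} permits circulations, and the
proof of the bound $\Gamma$ there (Lemma~3(iv) of the 2013 version) does not
account for them.

\section{Approximation bounds}\label{sec:approx}
One application of Lemma~\ref{lem:step} gives the factor $\Gamma+1$. We do
better by applying it several times, with $h$ growing in small steps. Below,
$\mathrm{poly}$ denotes a fixed polynomial in the input size and
$\log(1/\epsilon)$.

\begin{theorem}\label{thm:alg}
A scenario $S$ with $f(S,u)\le R\cdot\ZNI$ can be found
\begin{enumerate}
\item[(i)] for any $R>1$, with probability at least $2/3$, in time
$(1-1/R)^{-\Gamma}\cdot\mathrm{poly}$;
\item[(ii)] for $R=\lceil(\Gamma+1)/c\rceil$ and any integer
$1\le c\le\Gamma+1$, deterministically, in time $m^{c-1}\cdot\mathrm{poly}$.
\end{enumerate}
For every $\epsilon\in(0,1)$, within the same bounds on time and probability,
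one can find a flow $x\in\X$ and a mixed strategy $\alpha$ such that
\begin{equation}\label{eq:both}
\NI(x)\le\ZR\le\max_{x'\in\X}f(\alpha,x')\le(1+\epsilon)R\cdot\NI(x).
\end{equation}
\end{theorem}

For $R\ge2$ we have $(1-1/R)^{-\Gamma}\le4^{\Gamma/R}$. The choice
$R=\max\{2,\Gamma/\log_2m\}$ therefore runs in polynomial time. Since
$m>\Gamma$, this factor is $O(\Gamma/\log\Gamma)$ for $\Gamma\ge2$. The choice
$R=1+\epsilon$ takes time $(1+1/\epsilon)^\Gamma\cdot\mathrm{poly}$, which is
polynomial when $\epsilon$ is fixed and $\Gamma=O(\log m)$.

The proof needs two lemmas. Fix a cut pair $(X^*,S^*)$ of value $\ZNI$, and let
$D^*=\delta^+(X^*)\setminus S^*$. Call $K\subseteq E$ \emph{safe} if
$K\cap D^*=\emptyset$. Every $s$-$t$-path in a safe set $K$ uses an arc of
$S^*$, so $\lambda(K)\le\Gamma$.

\begin{lemma}\label{lem:safe}
Suppose that Lemma~\ref{lem:step} is applied to a safe set $K$. Then $K'$ is
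safe with probability at least $1-\ZNI/\theta$. If $h=\Gamma+1$, then
$\theta\le\ZNI$.
\end{lemma}

\begin{proof}
No arc of $D^*$ lies in $K$, so
$\Pr[K'\cap D^*\ne\emptyset]\le u(D^*)/\theta=\ZNI/\theta$. If $h=\Gamma+1$,
then $\lambda(K')>\Gamma$, so no $K'$ is safe and this probability equals one.
\end{proof}

The second lemma transfers a guarantee from $\ZNI$ to $\ZR$. It is the usual
application of the ellipsoid method with an approximate separation oracle; see,
e.g.,~\cite{CV}.

\begin{lemma}\label{lem:ell}
Suppose that an oracle returns, for any rational $w\ge0$, a cut pair whose
value under $w$ is at most $R\cdot\NI(w)$. Then $x$ and $\alpha$
satisfying~\eqref{eq:both} can be computed in time $\mathrm{poly}$, counting
each oracle call as one step.
\end{lemma}

\begin{proof}
For a rational $z>0$, run the ellipsoid method~\cite{GLS} on the system
\[
x\in\X,\qquad x(\delta^+(X)\setminus S)\ge z\quad\text{for all cut pairs }(X,S).
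\]
If a queried point $x$ is not in $\X$, return a violated constraint of $\X$.
Otherwise call the oracle with $w=x$. If the pair it returns has value below
$z$, return the corresponding inequality. If not, stop and \emph{accept} $z$.
In that case $\NI(x)\ge z/R$.

If the run ends without accepting, we \emph{reject} $z$. Let $\mathcal L$ be
the polynomial-size list of returned cut pairs. Every answer in the run is also
valid for the subsystem given by $\X$ and $\mathcal L$, so that subsystem is
infeasible. Linear programming duality now yields, in polynomial time, a
distribution $\alpha$ on $\mathcal L$ with
\[
\sum_{(X,S)\in\mathcal L}\alpha(X,S)\,x'(\delta^+(X)\setminus S)<z
\qquad\text{for all }x'\in\X .
\]
Viewed as a distribution on scenarios, it satisfies $f(\alpha,x')<z$ for all
$x'\in\X$.

We may accept $z=1$ at the outset, using one unit of flow on each of $\Gamma+1$
arc-disjoint paths. We may reject $z=u(E)+1$, using the pair
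$(\{s\},\emptyset)$. Bisection finds an accepted $z_1\ge1$ and a rejected
$z_2\le z_1+\epsilon$. The flow for $z_1$ and the strategy for $z_2$
satisfy~\eqref{eq:both}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
\textbf{Part (i):} One run of the algorithm starts from $K=\emptyset$ and
repeats the following step while $\lambda(K)\le\Gamma$:
\begin{quote}
Apply Lemma~\ref{lem:step} with $h=\lambda(K)+1$, record the cut pair, and
replace $K$ by a random $K'$.
\end{quote}
A run has at most $\Gamma+1$ steps. In each of them $|S|=h-1$, so the recorded
pair has value $\theta$. The run \emph{succeeds} if it records a pair of value
at most $R\cdot\ZNI$.

We show by induction on $j\ge0$ that, from a safe set $K$ with
$\lambda(K)\ge\Gamma-j$, the run succeeds with probability at least
$(1-1/R)^j$. If $\theta\le R\cdot\ZNI$, it succeeds at once. Otherwise
Lemma~\ref{lem:safe} gives $h\le\Gamma$, so $j\ge1$. The same lemma shows that
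$K'$ is safe with probability at least $1-1/R$. Since
$\lambda(K')\ge\Gamma-(j-1)$, the claim follows.

The empty set is safe, so a run succeeds with probability at least
$(1-1/R)^\Gamma$. We perform $\ell\lceil(1-1/R)^{-\Gamma}\rceil$ independent
runs and return the best recorded pair. This fails with probability at most
$\mathrm e^{-\ell}$.

\textbf{Part (ii):} We explore a search tree with root $K=\emptyset$. A node
$K$ with $\lambda(K)>\Gamma$ is discarded. At any other node, apply
Lemma~\ref{lem:step} with $h=\min\{\lambda(K)+R,\Gamma+1\}$ and record the cut
pair, whose value is at most $R\theta$. If $h\le\Gamma$, the sets $K'$ of
positive probability become the children of $K$.

A node at depth $i$ has $\lambda(K)\ge iR$, and $cR\ge\Gamma+1$. Hence the
depth is at most $c-1$, and there are at most $cm^{c-1}$ nodes. The root is
safe. By Lemma~\ref{lem:safe}, a safe node with $\theta>\ZNI$ has $h\le\Gamma$
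and has a safe child. Some node therefore has $\theta\le\ZNI$, and its pair has
value at most $R\cdot\ZNI$.

\textbf{The arc-based value:} Both algorithms return cut pairs. They apply to
any rational $w\ge0$ after we delete the arcs with $w_e=0$, scale the others to
integers, and test whether $\lambda(E)\le\Gamma$. Each can thus serve as the
oracle in Lemma~\ref{lem:ell}. In the randomized case, we choose $\ell$
logarithmic in the number of oracle calls, so that all calls succeed with
probability at least $2/3$.
\end{proof}

\end{document}
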